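\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\tS}{\tilde S}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Local energy decay for large defocusing waves]{Local energy decay for large defocusing waves requires a Morawetz vector field}
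\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the compactly supported perturbations of the Euclidean metric on $\R^3$ for which the defocusing quintic wave equation obeys the inhomogeneous local energy decay estimate for large data, up to a lower order term. For linear waves the criterion is nontrapping. For the nonlinear equation it is the existence of a vector field with positive deformation tensor, and this fails on an open set of nontrapping metrics. On an arbitrary nonstationary spacetime, every inhomogeneous estimate that is linear in the energy produces a vector field multiplier. On Kerr spacetimes with $0.95M\le|a|<M$ the inhomogeneous energy estimate fails, although it holds for linear waves. These results follow from one construction: every conserved superposition of null dusts is the high energy limit of solutions whose source is negligible compared with their energy norm. All higher odd powers are covered as well.
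\end{abstract}

\maketitle

\section{Introduction}

This article concerns large real solutions of
\begin{equation}\label{eq}
\Box_g\phi=\phi^p+F\qquad\text{on }[0,T]\times\R^3,
\end{equation}
where $g$ is a Lorentzian metric of signature $(-,+,+,+)$ and $p\ge5$ is an odd integer. The case of most interest is the energy-critical one, $p=5$.

For small asymptotically flat perturbations of Minkowski space and $p=5$, Looi and Tohaneanu \cite[Section 4]{LT} proved that, uniformly in $T$,
\begin{equation}\label{LTest}
E(T)+\int_0^T\!\!\int\frac{|\pa\phi|^2}{\la r\ra^{1+\gamma}}+\frac{\phi^2}{\la r\ra^{3+\gamma}}+\frac{\phi^6}{\la r\ra}\,dx\,dt\ls E(0)+\|F\|_{L^1L^2}\|\pa\phi\|_{L^\infty L^2}.
\end{equation}
Here $E$ is the nonlinear energy and $\gamma>0$. Their scattering theorem rests on \eqref{LTest}, and so in turn does Looi's pointwise decay theorem for large data \cite{L2}. The proof of \eqref{LTest} uses a vector field multiplier. In the linear theory such multipliers have long been superseded by microlocal ones, which reach all nontrapping metrics and, with a loss at the trapped set, all subextremal Kerr black holes.

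We show that no such extension exists for large nonlinear waves. An estimate of the type \eqref{LTest} can hold only if there is a vector field multiplier. The reason is that at high energy, and in the presence of a negligible source, the nonlinearity can redirect null radiation in any way that conserves energy and momentum.

\subsection*{History of the problem}
On Minkowski space, global regularity for $p=5$ is due to Grillakis \cite{Gr}, and decay and scattering to Bahouri, Shatah and G\'erard \cite{BS,BG}. Large data results on other backgrounds include \cite{BSS} for star-shaped obstacles, \cite{LT,L2,DL} for small perturbations of the metric, and \cite{MWY} for subquintic powers on Schwarzschild. Lafontaine and Laurent \cite{LL} prove scattering outside suitable pairs of convex obstacles, with a multiplier that has the right sign away from a small neighbourhood of the trapped ray. They also discuss the conjecture that nonlinear local energy decays in every nontrapping geometry, and identify the rigidity of multiplier methods as the difficulty.

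Vector fields with positive deformation tensor appear in the linear theory in \cite{St,Yao}. Morawetz, Ralston and Strauss \cite{MRS} replaced them by escape functions on phase space. Linear local energy decay holds on nontrapping backgrounds without eigenvalues or resonances \cite{MST}, and it fails in its lossless form when a geodesic is trapped \cite{Ra,Sb}. It implies pointwise decay; see \cite{L1}. On Kerr with $|a|<M$, the energy of linear waves is uniformly bounded \cite{DRS}, in spite of the obstructions to classical multipliers found in \cite{Al}.

\subsection*{Statement of the main theorem}
We write $r=|x|$, $\la r\ra=(1+r^2)^{1/2}$, $B_R=\{r<R\}$ and $\pa=(\pa_t,\nabla_x)$. Spacetime norms are taken over $[0,T]\times\R^3$ unless another set is indicated. Given $\phi$, we always put $F:=\Box_g\phi-\phi^p$.

\subsubsection*{Assumptions on $g$}
The metric is smooth on $\R^{1+3}$, the slices $\{t=\text{const}\}$ are spacelike, and $|dx/dt|$ is bounded on causal curves over bounded time intervals. With $n$ the future unit normal and $h$ the induced metric, the energy is
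\[
E(t)=E[\phi](t):=\int_{\R^3}\frac12(n\phi)^2+\frac12|\nabla\phi|_h^2+\frac{\phi^{p+1}}{p+1}\,dv_h.
\]
The norms $LE^1$ and $LE^*$ are recalled in Section \ref{ss:LED}.

\begin{theorem}[Main theorem]\label{thm:main}
Let $g=-dt^2+h$, where $h$ is a smooth Riemannian metric on $\R^3$ that is Euclidean outside $B_{R_0}$. The following are equivalent.
\begin{enumerate}
\item[(a)] There is $R$ such that, uniformly in $T$ and $\phi\in C_c^\infty([0,T]\times\R^3)$,
\begin{equation}\label{NLED}
\sup_{[0,T]}E+\|\phi\|_{LE^1}^2+\iint\frac{\phi^{p+1}}{\la r\ra}\ls E(0)+\|F\|_{L^1L^2+LE^*}^2+\|\phi\|^2_{L^2([0,T]\times B_R)}.
\end{equation}
\item[(b)] For each ball $B$, uniformly in $T$ and $\phi\in C_c^\infty([0,T]\times\R^3)$,
\[
\|\pa_t\phi\|^2_{L^2([0,T]\times B)}\ls_B E(0)+\|F\|_{L^1L^2}^2+\|\phi\|_{L^2L^2}^2.
\]
\item[(c)] There is a smooth vector field $X$ with $h(\nabla_vX,v)>0$ for all unit vectors $v$ based in $\overline{B_{R_0}}$.
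\item[(d)] There is no nonzero, compactly supported, positive measure $\mathsf V$ on the unit tangent bundle such that $\int h(\nabla_vX,v)\,d\mathsf V=0$ for all smooth $X$.
\end{enumerate}
\end{theorem}

The measures in (d) are the stationary one-dimensional varifolds \cite{AA}. A closed geodesic carries one. So does any finite net of geodesic segments whose unit tangents sum to zero at each vertex. Such a net need not trap any ray, but it obstructs \eqref{NLED}.

\begin{corollary}\label{cor:nontrap}
Among the smooth metrics that are Euclidean outside $B_2$, there is a nonempty $C^\infty$-open set of nontrapping metrics for which \eqref{NLED} and the weaker estimate \textup{(b)} fail.
\end{corollary}

The substance of Theorem \ref{thm:main} is the necessity of (c). It comes from the next result, which needs no stationarity, smallness or asymptotic flatness. Fix a smooth $h$-orthonormal frame, so that each $\omega\in\Sp$ gives a null vector $\ell=n+\omega$. A \emph{null stress} is a tensor
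\begin{equation}\label{stress}
\Pi=\int_{\Sp}f\,\ell\otimes\ell\,d\omega,\qquad 0\le f\in C_c^\infty([0,T]\times\R^3\times\Sp).
\end{equation}
Indices are moved with $g$. The energy of $\Pi$ is $\cE[\Pi](t):=\int\Pi(n,n)\,dv_h$.

\begin{theorem}[Realisation of conserved stresses]\label{thm:real}
Let $\Pi$ be a null stress with $\dv\Pi=0$. There are real functions $\phi_i\in C^\infty([0,T]\times\R^3)$, supported in a fixed compact set, and numbers $\lambda_i\to\infty$ such that
\begin{gather*}
\|\Box_g\phi_i-\phi_i^p\|_{L^1L^2}+\|\phi_i\|_{L^\infty}=o(\lambda_i),\\
\lambda_i^{-2}\,d\phi_i\otimes d\phi_i\to\Pi\quad\text{weakly as measures},\\
\lambda_i^{-2}E[\phi_i](t)\to\cE[\Pi](t)\quad\text{for }t=0\text{ and }t=T.
\end{gather*}
\end{theorem}

For the linear equation, such a limit must come from a density that is transported by the null geodesic flow. Theorem \ref{thm:real} imposes only the four equations $\dv\Pi=0$.

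\begin{theorem}[Nonstationary backgrounds]\label{thm:dual}
Fix $T$, a continuous weight $W\ge0$, and constants $c_0,C_0,C_1\ge0$. Suppose that every $\phi\in C_c^\infty([0,T]\times\R^3)$ satisfies
\begin{equation}\label{genest}
\iint W(n\phi)^2dv_g+c_0E(T)\le C_0E(0)+C_1\big(\|F\|_{L^1L^2}\sup_{[0,T]}E^{1/2}+\|\phi\|_{L^2L^2}^2\big).
\end{equation}
Then for each ball $B$ there is a bounded measurable vector field $X$ on $[0,T]\times B$ such that
\begin{equation}\label{weakmult}
\iint W\,\Pi(n,n)\,dv_g+c_0\cE[\Pi](T)-C_0\cE[\Pi](0)\le-\iint g(\dv\Pi,X)\,dv_g
\end{equation}
for all null stresses supported in $[0,T]\times B$.
\end{theorem}

Integration by parts shows that \eqref{weakmult} is the weak form of the multiplier inequalities
\[
g(\nabla_\ell X,\ell)\ge W,\qquad -g(X,\ell)|_{t=T}\ge c_0,\qquad -g(X,\ell)|_{t=0}\le C_0,
\]
for all $\ell=n+\omega$. The constants are the same as in \eqref{genest}.

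\begin{theorem}[Black hole spacetimes]\label{thm:kerr}
Let $g$ be the Kerr metric with $0.95M\le|a|<M$, let $t$ be the ingoing Kerr--Schild time, and compute energies and norms in the exterior $\{r\ge r_+\}$. For every $K$ there are $T>0$ and $\phi\in C_c^\infty(\{0\le t\le T,\ r\ge r_+\})$ with
\[
E(T)>K\big(E(0)+\|\Box_g\phi-\phi^p\|_{L^1L^2}^2\big).
\]
\end{theorem}

For the linear equation the opposite inequality holds with a fixed $K$, by \cite{DRS} and Duhamel's formula.

\begin{remark}[Scope of the results]
The theorems concern estimates with a source, which is the form in which \eqref{LTest} is proved. In our examples $F$ is small relative to $E^{1/2}$, but it is not zero. For linear equations an $L^1L^2$ source makes no difference, by Duhamel's formula. For \eqref{eq} we do not prove that the same obstructions persist when $F=0$. Our examples also have energy tending to infinity, so they do not contradict the scattering conjecture in \cite{LL}. Finally, the converse of Theorem \ref{thm:dual} is not claimed: outside the setting of Theorem \ref{thm:main}, a multiplier must also give the potential energy the right sign.
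\end{remark}

\subsection{Outline of the paper and strategy of the proof}
\begin{itemize}
\item Section \ref{sec:not} fixes notation.
\item Section \ref{sec:app} deduces the other results from Theorem \ref{thm:real}.
\item Section \ref{sec:coll} connects any two families of null particles with the same total momentum by a chain of binary collisions, with a small error and no unwanted resonances.
\item Section \ref{sec:step} makes the wave equation carry out such a chain in a very short time.
\item Section \ref{sec:iter} proves Theorem \ref{thm:real} by alternating this step with free propagation.
\end{itemize}

\subsubsection*{Main novelties of the proof}
Four waves $e^{ikS_j}$ exchange energy if $S_1+S_2=S_3+S_4$. In flat space linear phases have this property, and chains of such quartets drive the cascade of \cite{CKSTT}. On a curved background the relation is overdetermined, since each $S_j$ must also solve the eikonal equation. This is the coherence problem of nonlinear geometric optics \cite{JMR}.

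We resolve it by adding a fifth wave $\phi_0$, the \emph{carrier}, with larger amplitude but lower frequency and negligible energy. It is a strongly nonlinear periodic wave in the sense of Whitham \cite{Whm}. Its dispersion relation determines its amplitude from its phase, so the phase need only have timelike gradient. Its transport equation can be ignored, because its energy is so small. We may therefore take the phase of the carrier to be a multiple of the mismatch $S_1+S_2-S_3-S_4$. If $v$ is the sum of the four waves, the term $\phi_0^{p-3}v^3$ in $(\phi_0+v)^p$ is then exactly resonant on an open set. A shift in the phase of the carrier controls the direction and rate of the exchange. Without the carrier the four waves are weak enough to propagate linearly.

Compensating a mismatch by a periodic coefficient is the idea of quasi-phase matching in optics \cite{ABDP}. Here the field itself supplies the coefficient. Three other ideas are borrowed. The duality between (c) and (d) is standard for varifolds; compare \cite{Wh}. The unitary action on null momenta in Section \ref{sec:coll} is familiar from spinor helicity variables; see \cite{HM}. The Kerr example is a self-sustaining form of the collisional Penrose process \cite{PSK}. Theorem \ref{thm:real} may also be compared with the high frequency constructions for the Einstein equations surveyed in \cite{HL}, where the limits are collisionless.

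\subsection{Local energy decay estimates}\label{ss:LED}
For dyadic $R\ge1$ let $A_R=[0,T]\times\{R\le\la r\ra\le2R\}$. We set
\[
\|\phi\|_{LE^1}=\sup_RR^{-1/2}\|(\pa\phi,\la r\ra^{-1}\phi)\|_{L^2(A_R)},\qquad
\|F\|_{LE^*}=\sum_RR^{1/2}\|F\|_{L^2(A_R)}.
\]
The estimate \eqref{NLED} is the nonlinear counterpart of the high frequency local energy estimate of \cite{MST}, which also has a lower order term. For the metrics in Theorem \ref{thm:main}, its linear version is equivalent to nontrapping \cite{MST,Ra,Sb}.

\section{Notation}\label{sec:not}

We write $\la\cdot,\cdot\ra$ for the $g$-product of covectors. In Sections \ref{sec:step} and \ref{sec:iter} we transport the spatial coordinates along $n$, so that
\[
g=-N^2dt^2+h,\qquad n=N^{-1}\pa_t.
\]
A null covector $\xi$ is \emph{positive} if $|\xi|:=\xi(n)>0$. For other covectors, $|\cdot|$ is the Euclidean norm in an orthonormal frame containing $n$.

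\subsubsection*{Smoothing in the direction}
Suppose that $\Pi$ is a finite sum, or an integral over a finite measure, of tensors $\rho\,\ell\otimes\ell$. Assume that the functions $\rho\ge0$ have a common compact support, and that $\rho$ and the fields $\ell=n+\omega(t,x)$ are bounded in $C^\infty$. Replace $\omega$ by $O\omega$ and average over $O\in SO(3)$ against a smooth approximate identity. This gives null stresses in the sense of \eqref{stress} that converge to $\Pi$ in $C^1$. In the same way, a vector field $\sigma\ell$ with $\sigma\ge0$ is a limit of fields $\int\tilde\sigma\ell\,d\omega$ with $\tilde\sigma\ge0$ smooth.

\subsubsection*{The small parameter}
For $0<\delta\ll1$ we put
\begin{gather*}
\alpha=\delta^3,\qquad\eps=\delta^4,\qquad\tau=\delta^5,\qquad q=\delta^{-15},\qquad k=\delta^{-19},\\
b=q^{2/(p-1)},\qquad\lambda=\alpha bk.
\end{gather*}
The carrier has amplitude $b$ and frequency $q$, and lasts for a time of order $\tau$. The waves that carry the energy have amplitude $\alpha b=\lambda/k$ and frequency $k$. We shall use
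\begin{equation}\label{rel}
q=\eps k,\qquad\frac{k}{q^2\tau}=\alpha^2,\qquad bq^2\tau\alpha^3=\lambda,\qquad bq=\delta\lambda,\qquad(\alpha b)^p\le\delta\lambda.
\end{equation}
The last relation uses $p\ge5$.

\subsubsection*{Beams}
A \emph{beam} is a pair $(S,a)$ of smooth real functions, independent of $\delta$, such that $a\ge0$ has compact spatial support and
\[
nS=|\nabla S|_h>0,\qquad 2\la dS,da\ra+a\Box_gS=0.
\]
Its stress $2a^2dS\otimes dS$ is divergence free. To a finite family of beams we associate the number densities, the momentum density and the wave
\[
\nu_j=2a_j^2|dS_j|,\qquad\cP=\sum_j\nu_j\,dS_j,\qquad\phi=\frac{2\lambda}{k}\re\sum_ja_je^{ikS_j}.
\]
Thus $\cP$ is the total stress contracted with $n$. By \eqref{rel},
\begin{equation}\label{free}
|\Box_g\phi-\phi^p|\ls\lambda/k+(\alpha b)^p\ls\delta\lambda.
\end{equation}

\section{From conserved stresses to the main theorem}\label{sec:app}

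In this section we assume Theorem \ref{thm:real}. We first show that an error in the conservation law can be repaired by adding free radiation.

\begin{lemma}\label{repair}
Let $\Pi$ be a null stress with $\dv\Pi=Y-\int\sigma\ell\,d\omega$, where $Y$ and $\sigma\ge0$ are smooth and compactly supported in $[0,T]\times B$. There is a null stress $\Pi_1$ such that
\[
\dv(\Pi+\Pi_1)=0,\qquad\cE[\Pi_1](0)\le C(g,B,T)\|Y\|_{L^1}.
\]
\end{lemma}

\begin{proof}
If $Y=Y^0n+\vec Y$, then $Y=\frac1{4\pi}\int(Y^0+3\vec Y\cdot\omega)\ell\,d\omega$. Hence $Y=\int(\sigma_+-\sigma_-)\ell\,d\omega$ with smooth $\sigma_\pm\ge0$ and $\|\sigma_\pm\|_{L^1}\ls\|Y\|_{L^1}$.

Let $\gamma$ be the affinely parametrised null geodesic with $\gamma(0)=z$ and $\dot\gamma(0)=\ell$. Integrate $\dot\gamma\otimes\dot\gamma\,\delta_{\gamma(s)}\,ds$ over the part of $\gamma$ in the slab that lies to the future of $z$. In the open slab this tensor has divergence $\ell\delta_z$. The part to the past of $z$ gives $-\ell\delta_z$.

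Let $\Pi_1$ be the superposition of the future parts with density $\sigma+\sigma_-$ and the past parts with density $\sigma_+$. Their densities in $(t,x,\omega)$ solve linear transport equations with smooth sources, so $\Pi_1$ is a null stress. Its divergence is $-\dv\Pi$, and only the past parts contribute at $t=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
Denote the left side of \eqref{weakmult} by $J(\Pi)$. The functions in Theorem \ref{thm:real} satisfy $\sup E[\phi_i]=O(\lambda_i^2)$, by the energy inequality on $[0,T]$. Inserting them in \eqref{genest} shows that $J\le0$ on conserved null stresses. Lemma \ref{repair} with $\sigma=0$ then gives
\[
J(\Pi)\le C_0\cE[\Pi_1](0)\le C\|\dv\Pi\|_{L^1}
\]
for every null stress supported in $[0,T]\times B$. It follows that
\[
Y\mapsto\inf_\Pi\big(C\|Y+\dv\Pi\|_{L^1}-J(\Pi)\big)
\]
is a finite sublinear functional on $L^1$ vector fields. By the Hahn--Banach theorem it dominates a linear functional $\Lambda$. Then $|\Lambda(Y)|\le C\|Y\|_{L^1}$ and $\Lambda(\dv\Pi)\ge J(\Pi)$. Write $\Lambda(Y)=-\iint g(Y,X)\,dv_g$.
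\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Clearly (a) implies (b).

\emph{(b) implies (d).} Suppose that $\mathsf V$ is a probability measure as in (d), and let $B$ be a ball whose interior contains its spatial support. With $\rho_\eta$ a standard mollifier, define in Cartesian coordinates
\[
\Pi(x)=\frac1{2\sqrt{\det h(x)}}\sum_\pm\int\big(|v|_{h(x)}\pa_t\pm v\big)^{\otimes2}\rho_\eta(x-y)\,d\mathsf V(y,v).
\]
This tensor is independent of $t$ and has $\Pi^{0i}=0$, so $(\dv\Pi)^0=0$. Testing $\mathsf V$ with the vector field dual to $\rho_\eta(x-\cdot)\,dy^i$ gives
\[
\sqrt{\det h}\,(\dv\Pi)^i(x)=\int\big(\Gamma^i_{jl}(x)-\Gamma^i_{jl}(y)\big)v^jv^l\rho_\eta(x-y)\,d\mathsf V.
\]
Thus $\|\dv\Pi\|_{L^1}=O(\eta T)$, while $\cE[\Pi]=1+O(\eta)$.

Fix $T$, take $\eta$ small, smooth in the direction, and apply Lemma \ref{repair}. We obtain a conserved null stress with initial energy at most $2$ and with energy at least $1/2$ in $B$ at all times. Theorem \ref{thm:real} and (b) give $T\ls_B1$. This is false for large $T$.

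\emph{(d) implies (c).} Consider the continuous functions on the unit tangent bundle over $\overline{B_{R_0}}$. If (c) fails, the subspace of functions $h(\nabla_vX,v)$ does not meet the open cone of positive functions. A separating functional is a nonzero positive measure that annihilates the subspace.

\emph{(c) implies (a).} Let $X$ be a vector field and $w$ a function on $\R^3$, and let $\pi$ be the symmetric part of $\nabla X$. Multiplying \eqref{eq} by $X\phi+w\phi$ gives
\begin{equation}\label{mor}
\begin{split}
-\frac d{dt}\int\phi_t(X\phi+w\phi)\,dv_h=\int&\pi(\nabla\phi,\nabla\phi)+\big(\tfrac12\dv X-w\big)(\phi_t^2-|\nabla\phi|_h^2)\\
&+\Big(w-\frac{\dv X}{p+1}\Big)\phi^{p+1}-\tfrac12(\Delta_hw)\phi^2+F(X\phi+w\phi)\,dv_h.
\end{split}
\end{equation}
Let $X_0$ be the field in (c), and let $\chi\in C_c^\infty$ equal $1$ near $\overline{B_{R_0}}$. Choose a smooth $f(r)$ with $f=0$ for $r\le R_0$, with $f'>0$ for $r>R_0$, and with $f=r/(r+1)$ for large $r$. The deformation tensor of $f\pa_r$ has eigenvalues $f',f/r,f/r$. Hence $X=\chi X_0+Kf\pa_r$ has $\pi>0$ everywhere if $K$ is large.

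Choose a smooth $\varsigma>0$ that is at most half the least eigenvalue of $\pi$ and equals $Kf'/2$ for large $r$. Put $w=\frac12\dv X-\varsigma$. The first two terms on the right of \eqref{mor} are at least $\varsigma(\phi_t^2+|\nabla\phi|_h^2)$. Since $\varsigma\le\frac16\dv X$, the coefficient of $\phi^{p+1}$ is at least $\frac16\dv X\gtrsim\la r\ra^{-1}$. For large $r$ we have $w=K/(r+1)$, and so $\Delta w\le0$. By Hardy's inequality, we have bounded $\iint\la r\ra^{-2}|\pa\phi|^2+\la r\ra^{-1}\phi^{p+1}$ by a multiple of
\begin{equation}\label{rhs}
\sup_{[0,T]}E+\iint|F|\big(|\pa\phi|+\la r\ra^{-1}|\phi|\big)+\|\phi\|^2_{L^2([0,T]\times B_R)}.
\end{equation}

Next use \eqref{mor} with $X=\frac r{r+\rho}\pa_r$ and $w=\frac1{r+\rho}$, where $\rho\ge1$, both cut off to the Euclidean region. The cutoff errors lie in a fixed annulus and are controlled by \eqref{rhs}, uniformly in $\rho$. Elsewhere the bulk terms without $F$ have nonnegative sum. For $r\sim\rho$ they dominate $\rho^{-1}|\pa\phi|^2+\rho^{-3}\phi^2$. Thus \eqref{rhs} also bounds $\|\phi\|_{LE^1}^2$. The identity $E'=-\int F\phi_t\,dv_h$ and the Cauchy--Schwarz inequality now give \eqref{NLED}. \qed

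\begin{proof}[Proof of Corollary \ref{cor:nontrap}]
Let $\mathcal G\subset\Sp$ be the radial projection of the edges of an inscribed regular tetrahedron. It consists of six geodesic arcs, shorter than $\pi$, which meet in threes at angles $2\pi/3$. It contains no great circle.

Let $0\le\chi\le1$ be smooth on $\Sp$ and vanish exactly on $\mathcal G$. Let $\rho_0(r)$ be smooth and equal to $r$ outside $[\frac12,\frac32]$, with $\rho_0(1)=1$ and with $\rho_0'\ge0$ vanishing exactly at $r=1$. Put
\[
h=dr^2+\rho^2g_{\Sp},\qquad\rho(r,\omega)=(1-\chi(\omega))\rho_0(r)+\chi(\omega)r.
\]
Along geodesics $\ddot r=\rho\,\pa_r\rho\,|\dot\omega|^2\ge0$, and $\pa_r\rho$ vanishes only on $\{1\}\times\mathcal G$. If some geodesic were trapped, a limit of its translates would be a complete bounded geodesic. On it $r$ would be constant, so it would be a great circle in $\{1\}\times\mathcal G$. Hence $h$ is nontrapping, and so are all nearby metrics.

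Along $\{1\}\times\mathcal G$ the metric agrees with $dr^2+g_{\Sp}$ to second order. The six arcs are therefore geodesics without conjugate points. The total length of the six geodesics is a smooth function of the four vertices, and $\mathcal G$ is a critical point.

We make this critical point nondegenerate. Let $w\ge0$ be supported near the net and vanish on it, with positive normal Hessian along a subarc of each edge. The net remains critical for $(1+\eta w)^2h$, and the Hessian of the length is $H_0+\eta H_1+O(\eta^2)$. Here $H_1=\sum\int\nabla^2w(J,J)\,ds$, where $J$ is the Jacobi field on each edge determined by the displacement of the vertices. If this sum vanishes, each $J$ is tangential. Each displacement is then tangent to three different edges, and so is zero. Thus $H_1>0$, and the Hessian is invertible for small $\eta>0$.

By the implicit function theorem, every metric close to $(1+\eta w)^2h$ has a critical net. Its arc length measure violates (d).
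\end{proof}

\subsection{Proof of Theorem \ref{thm:kerr}}
Normalise $M=1$ and $0.95\le a<1$, and put $\Delta=r^2-2r+a^2$. Then $r_+<1.4$, and $\sqrt\Delta\le r-1$ for $r\ge r_+$. We first construct a stationary, axisymmetric, conserved stress on the totally geodesic hypersurface $\{\vartheta=\pi/2\}$, with induced metric $\bar g$. We use Boyer--Lindquist coordinates for this part.

At radius $r$ there are an outgoing and an ingoing future null vector with energy $e$ and angular momentum $L$ precisely when $(e,L)$ lies in the open convex cone
\[
\mathcal C_r=\{(r^2+a^2)e-aL>\sqrt\Delta\,|L-ae|\}.
\]
For constant $(e,L)$ these vectors form geodesic fields $\ell$. The tensor $|\bar g|^{-1/2}|\ell^r|^{-1}\ell\otimes\ell$ is conserved. Its radial flux of energy and angular momentum is $(e,L)$ in the outgoing case and $-(e,L)$ in the ingoing case.

Let $\Phi=(1,a+3.8)$. For $r\ge3.9$ we have $\Phi\in\mathcal C_r$, because $r^2-3.8a>3.8(r-1)$. For $r_+<r\le1.4$ we have $-\Phi\in\mathcal C_r$, because
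\[
3.8a-r^2\ge1.65>1.52\ge3.8\sqrt\Delta.
\]
So the flux $\Phi$ is carried by one outgoing field for $r\ge3.9$, and by one ingoing field of negative energy for $r\le1.4$. Near any other radius it is carried by one field of each kind, since $\mathcal C_r-\mathcal C_r=\R^2$. A partition of unity in $r$ produces a smooth positive combination of squares of null fields with constant flux $\Phi$. Its divergence has only a radial component, and we may arrange that this is compactly supported in $(1.4,3.9)$.

We cancel that component with null fields tangent to $\{r=\text{const}\}$, which carry no flux. For $\ell=(1+ay)\pa_t+y\pa_\varphi$ one computes
\[
g(\ell,\ell)=Q(y):=r^2y^2-2ay-1+\frac2r,\qquad(\pa_rg)(\ell,\ell)=2r(y^2-r^{-3}).
\]
The polynomial $Q$ has two distinct real roots $y_\pm(r)$, and
\[
r^4(y_+^2-r^{-3})(y_-^2-r^{-3})=Q(r^{-3/2})Q(-r^{-3/2})=r^{-3}\big(r(r-3)^2-4a^2\big).
\]
On $[1.4,3.9]$ this is negative, since $r(r-3)^2\le3.584<4a^2$ there. The divergence of $\rho(r)\ell_\pm\otimes\ell_\pm$ is $-\frac12\rho\,(\pa_rg)(\ell_\pm,\ell_\pm)\,dr$, and we have just seen that both signs occur. Adding two such terms with smooth $\rho\ge0$ gives a conserved stress.

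Now pass to ingoing Kerr--Schild coordinates. The ingoing field extends smoothly across $r=r_+$. For some $r_e<r_+$ close to $r_+$, modify the lapse, shift and spatial metric in $\{r<r_e\}$ to obtain a stationary metric on $\R^{1+3}$ satisfying our assumptions.

We make two truncations. Multiply the outgoing part by a function that is constant along its rays, equals $1$ on $\{t\ge0,\ r\le4\}$, and has compact support at $t=0$. This preserves the conservation law. Multiply the ingoing part by a function of $r$ that increases from $0$ to $1$ within $(r_e,r_+)$. This creates a divergence $-\sigma\ell$ with $\sigma\ge0$. Call the result $\Pi_0$.

Extend the null fields in $\Pi_0$ to nearby $\vartheta$, as null fields with no $\pa_\vartheta$ component. For a bump function $\chi\ge0$ put
\[
\Pi=\eta^{-1}\chi\big((\vartheta-\pi/2)/\eta\big)\,g_{\vartheta\vartheta}^{-1/2}\,\Pi_0.
\]
No derivative falls on $\chi$ in $\dv\Pi$, and $\pa_\vartheta g=0$ on the equator. Hence $\dv\Pi=Y-\tilde\sigma\ell$, with $\tilde\sigma\ge0$ and $\|Y\|_{L^1}=O_T(\eta)$.

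Smooth in the direction and apply Lemma \ref{repair}, with $\eta$ small depending on $T$. The resulting conserved null stress has initial energy at most $C$. For $T-1\le t\le T$ and $T$ large, its energy in $\{r>4\}$ is at least $cT$. Here $c,C>0$ do not depend on $T$. By Theorem \ref{thm:real}, there are functions whose exterior energy at some time in $[T-1,T]$ exceeds $c'T(E(0)+\|F\|_{L^1L^2}^2)$. \qed

\section{Preliminaries for the iteration: collisions}\label{sec:coll}

This section takes place in the cotangent space at one point. We write $\zeta^2=\la\zeta,\zeta\ra$.

\begin{definition}
Let $(\xi_j)_{j\in J}$ be a finite family of pairwise nonproportional positive null covectors. A \emph{quartet} is a vector $\iota\in\{0,\pm1\}^J$, with two entries $1$ and two entries $-1$, such that $\sum\iota_j\xi_j=0$.

A \emph{network} is such a family together with a list of quartets, subject to the following condition. For distinct $i,j,l$, a combination $\pm\xi_i\pm\xi_j\pm\xi_l$ is null only if it is obtained by omitting one term from $\pm\sum\iota_j\xi_j$ for a listed $\iota$.
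\end{definition}

For $w^2\ne0$ let $Q_w=\{\zeta:\zeta^2=(w-\zeta)^2=0\}$. This set lies in the hyperplane $H_w=\{2\la\zeta,w\ra=w^2\}$. It is a sphere if $w$ is timelike and a two-sheeted hyperboloid if $w$ is spacelike. In both cases, an affine function that is not identically zero on $H_w$ is nonzero on a dense open subset of $Q_w$.

\begin{lemma}\label{extend}
A network remains a network after either of the following extensions.
\begin{enumerate}
\item[(i)] Add one positive null covector, chosen outside a set of measure zero.
\item[(ii)] Let $\xi,\xi'$ be distinct members that do not lie in a common quartet, and let $w=\xi\pm\xi'$. For $\zeta$ in a dense subset of $Q_w$, add the two positive covectors among $\pm\zeta$, $\pm(w-\zeta)$, and list the quartet that they form with $\xi,\xi'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\zeta_i,\zeta_j$ denote two distinct old members, taken with arbitrary signs, and let $u=\zeta_i+\zeta_j$. Then $u^2\ne0$. For null $\zeta$ we have $(\zeta+u)^2=2\la\zeta,u\ra+u^2$. So in (i) we need only avoid finitely many hyperplane sections of the cone.

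For (ii) put $\zeta'=w-\zeta$. There are three kinds of new triples, up to sign and the exchange of $\zeta$ and $\zeta'$.

First, $2\la\zeta,u\ra+u^2$ vanishes identically on $H_w$ only if $u=cw$ and $c+c^2=0$, that is, $u=-w$. If $\zeta_i$ were not one of $\pm\xi,\pm\xi'$, then $\zeta_i+w=-\zeta_j$ would be a null combination of three distinct members. This would put $\xi,\xi'$ in a common quartet. The same applies to $\zeta_j$. Hence the triple belongs to the new quartet.

Second, $\zeta+\zeta'+\zeta_i=w+\zeta_i$. By the same argument, and because $2\xi\pm\xi'$ and $\xi\pm2\xi'$ are not null, this is null only for a triple in the new quartet.

Third, $(\zeta-\zeta'+\zeta_i)^2=-w^2+2\la2\zeta-w,\zeta_i\ra$ on $Q_w$. This affine function is not constant on $H_w$, since $\zeta_i$ is null and $w$ is not.

For the last reason, $\la\zeta,\zeta_i\ra$ and $\la\zeta',\zeta_i\ra$ are also generically nonzero. Since $2\la\zeta,\zeta'\ra=w^2\ne0$, no two members are proportional.
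\end{proof}

\begin{lemma}\label{chain}
Let $(\xi_j)_{j\in J_-\sqcup J_+}$ be a network without quartets, where $J_\pm\ne\emptyset$. Let $\nu_j^\pm\ge0$ be weights, understood to vanish for $j\notin J_\pm$, and put $\cP_\pm=\sum\nu_j^\pm\xi_j$. Let $\eta>0$.

Then finitely many extensions give a network with quartets $\iota_1,\dots,\iota_{\bar\beta}$, $\bar\beta\ge1$, on which there are strictly positive weights $\nu^0,\dots,\nu^{\bar\beta}$ with the following properties. Each difference $\nu^\beta-\nu^{\beta-1}$ is a multiple of $\iota_\beta$, and
\begin{equation}\label{cost}
\sum_j|\xi_j|^{1/2}\Big(\Big|\sqrt{\nu_j^0}-\sqrt{\nu_j^-}\Big|+\Big|\sqrt{\nu_j^{\bar\beta}}-\sqrt{\nu_j^+}\Big|\Big)<C|\cP_+-\cP_-|^{1/2}+\eta,
\end{equation}
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Round the weights on $J_\pm$ up to positive multiples of a small number $\nu$. This gives an initial and a final list of \emph{particles}, each of weight $\nu$, in which the $\xi_j$ are repeated. The total momenta differ by $D=\cP_+-\cP_-+O(\nu)$.

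Write $D$ as the difference of two covectors of size $O(|D|)$ in the closed positive causal cone. Each of these is a sum of two covectors that are positive null or zero. So by adding two \emph{extra} particles to each list, with $\nu|\xi|\ls|D|$, we can make the total momenta equal. We add further extra particles of momentum zero until both lists have the same length $K$.

\emph{An exact chain.} The Pauli matrices identify positive null covectors, and zero, with the matrices $z^*z$, where $z\in\mathbb C^2$ is a row vector. The two lists thus give $K\times2$ matrices $Z_\pm$ with $Z_-^*Z_-=Z_+^*Z_+$. Hence $Z_+=UZ_-$ for some $U\in U(K)$.

Write $U$ as a product of as few unitary matrices as possible, each acting on only two rows. Each factor is a collision: it changes two particles and preserves the sum of their momenta. By minimality, between two collisions of the same pair one of its members collides with a third particle.

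\emph{Small moves.} Let $\xi,\xi'$ be nearby nonproportional positive null covectors. Write the spacelike covector $w=\xi-\xi'$ as $(w_0,\vec w)$, and let $e=\vec w/|\vec w|$. Then
\[
\xi+\tfrac12(|\vec w|-w_0)(1,-e)=\xi'+\tfrac12(|\vec w|+w_0)(1,e).
\]
So a particle can be moved from $\xi$ to $\xi'$ by a collision with an \emph{auxiliary} particle whose momentum is $O(|w|)$ both before and after. The same holds for nearby points of $Q_w$.

\emph{The perturbed chain.} We follow the exact chain, with arbitrarily small errors, by means of Lemma \ref{extend}.
\begin{enumerate}
\item Give each initial particle its own new covector near its exact one, by (i). Extra particles start there. The others get there by a small move, added by (ii).
\item Perform the collisions in order. Each collision is a continuous map on rows, so perturbed incoming momenta admit outgoing momenta near the exact ones. Choose them by (ii).
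\item Take each final particle that is not extra to its exact covector by a small move, added by (ii).
\end{enumerate}
The hypothesis of (ii) holds throughout. In (1) one of the two covectors is new. In (2) and (3) the current covector of a particle lies in no quartet except the one that produced it. That quartet contains no member of $J_+$. By minimality it does not contain the current covector of the next collision partner.

Let $\nu^\beta_j$ be $\nu$ times the number of particles at $\xi_j$ after $\beta$ collisions, plus a constant $\nu_*>0$. All auxiliary particles are counted from the beginning to the end. In \eqref{cost}, rounding contributes $O(\sqrt\nu)$, and the first four extra particles contribute $C|D|^{1/2}$. Every other contribution is as small as we wish if we choose first $\nu$, then the size of the perturbations, and then $\nu_*$.
\end{proof}

\section{One step of the iteration}\label{sec:step}

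We now show that one family of beams can be turned into another almost instantly, at a cost that depends only on the difference of their momentum densities.

\begin{proposition}\label{step}
Let $(S_j,a_j)_{j\in J_\pm}$ be two nonempty finite families of beams near $t=t_0$, with waves $\phi_\pm$ and momentum densities $\cP_\pm$. Let the amplitudes be supported in an open ball $\Omega$, and the phases be defined near $\{t_0\}\times\overline\Omega$. Assume that for almost every $x\in\Omega$ the covectors $dS_j(t_0,x)$, $j\in J_-\sqcup J_+$, form a network without quartets.

For every $\eta>0$ there is $s_*$ such that the following holds for small $\delta$, with $I=[t_0,t_0+(s_*+1)\tau]$. There is a real function $\phi$ with bounded second derivatives and spatial support in $\Omega$, equal to $\phi_-$ before $I$ and to $\phi_+$ after $I$, such that
\[
\|\Box_g\phi-\phi^p\|_{L^1(I;L^2)}\le\lambda\big(C\|(\cP_+-\cP_-)(t_0)\|_{L^1}^{1/2}+\eta\big).
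\]
The constant $C$ depends only on $g$ near $\{t_0\}\times\overline\Omega$. Moreover $|\phi|\ls b$ and $|\pa\phi|\ls\lambda$, uniformly in $\delta$.
\end{proposition}

The proof takes up this section. We set $t_0=0$ and $s=t/\tau$. A function of $(s,x)$, possibly depending on $\delta$, is \emph{slow} if all its derivatives are bounded uniformly in $\delta$ on each of the $s$-intervals defined below. A \emph{profile} is a slow function that also depends smoothly and $2\pi$-periodically on a variable $\theta$, with the same uniform bounds. Implicit constants may depend on everything except $\delta$.

\subsection{The periodic wave}
Let $c(\theta)$ be an even solution of $c''+c^p=0$ with least period $2\pi$. It exists by scaling, and $c(\theta+\pi)=-c(\theta)$. We need the following facts, in which a bar denotes the mean over a period.
\begin{itemize}
\item The function $c^{p-2}$ has mean zero.
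\item The even function $c^{p-3}$ is not constant. We fix $m\ge1$ for which its $m$th Fourier coefficient $c_m\in\R$ is nonzero.
\item There is a real periodic $c_*$ with $c_*''+pc^{p-1}c_*=c^{p-2}$.
\end{itemize}
For the last point, the homogeneous solutions are spanned by $c'$ and the nonperiodic function $c+\frac{p-1}2\theta c'$. Since $c^{p-2}$ is orthogonal to $c'$, the Fredholm alternative applies. We put $\mu=p\,\overline{c^{p-1}}$.

\subsection{The phases}
At almost every $x_0\in\Omega$, apply Lemma \ref{chain} to the covectors $dS_j(0,x_0)$ and the number densities of the beams. Choose $\varrho_1,\dots,\varrho_{\bar\beta}>0$ with pairwise irrational ratios.

We claim that each new covector is the differential at $(0,x_0)$, for $\eps=0$, of a solution of $nS_j=|\nabla S_j|_h$ that is smooth in $(t,x,\eps)$, and that these solutions can be chosen with
\begin{equation}\label{match}
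\sum_j\iota_{\beta j}S_j=m\eps\varrho_\beta t+t^2W_\beta(t,x,\eps),\qquad W_\beta\text{ smooth},
\end{equation}
near $(0,x_0)$. It suffices to find initial values $\sigma_j$ such that
\[
\sum_j\iota_{\beta j}\sigma_j=0,\qquad N\sum_j\iota_{\beta j}|\nabla\sigma_j|_h=m\eps\varrho_\beta.
\]
We follow the order of the extensions. For an extension (i), take $\sigma_j$ linear. An extension (ii) introduces one quartet and two indices $l,l'$. The first equation determines $\sigma_{l'}$ from $\sigma_l$. The second is then a first order equation for $\sigma_l$, which the prescribed covector satisfies at $x=x_0$, $\eps=0$. Its derivative with respect to $\nabla\sigma_l$ is
\[
\pm\Big(\frac{\nabla\sigma_l}{|\nabla\sigma_l|_h}-\frac{\nabla\sigma_{l'}}{|\nabla\sigma_{l'}|_h}\Big).
\]
This is nonzero, since $\xi_l$ and $\xi_{l'}$ are not proportional. The method of characteristics proves the claim.

On every sufficiently small closed ball centred at $x_0$, the phases are defined, and every signed sum of at most three differentials that is not null at $x_0$ remains so. The strict inequality \eqref{cost} also persists, with the constant weights $\nu^\beta$ and with $\xi_j$, $\nu_j^\pm$, $\cP_\pm$ evaluated at $x$. By Vitali's theorem, finitely many disjoint closed balls of this kind, contained in $\Omega$, cover all but an arbitrarily small part of its measure.

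We work in one such ball $B$. Let $s_*$ be large and common to all the balls. Put $I_0=[0,1]$ and $I_{\bar\beta+1}=[s_*-1,s_*]$, and divide $[1,s_*-1]$ into equal intervals $I_1,\dots,I_{\bar\beta}$. The $\beta$th collision will take place for $s\in I_\beta$.

The carrier gives the beams an effective mass, so the phases must be corrected. For slow functions $y_j$, continuous in $s$, put
\begin{equation}\label{Theta}
\tS_j=S_j+\eps^2\tau y_j,\qquad\Theta_\beta=\frac1{m\eps}\sum_j\iota_{\beta j}\tS_j=\tau\Big(\varrho_\beta s+\frac\delta ms^2W_\beta+\frac\eps m\sum_j\iota_{\beta j}y_j\Big).
\end{equation}
Then $\Theta_\beta/\tau$ is slow and $\pa_t\Theta_\beta=\varrho_\beta+O(\delta)$. Set $\Theta=\Theta_\beta$ on $I_\beta$ for $1\le\beta\le\bar\beta$, and $\Theta=0$ on the two end intervals. We choose the $y_j$ so that
\begin{equation}\label{eik}
\la d\tS_j,d\tS_j\ra=-\eps^2\mu(n\Theta)^2+O(\eps^4).
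\end{equation}
Without its error term, \eqref{eik} is a system
\[
\pa_sy_j=G_j+\eps H_j(\pa_sy,\nabla y),
\]
where $G_j$ is slow and $H_j$ is a polynomial with slow coefficients. We impose $y_j=0$ at $s=s_*$ for $j\in J_+$, and at $s=0$ for all other $j$. Solve first $\pa_s\hat y=G$, and then $\pa_sy=G+\eps H(\pa_s\hat y,\nabla\hat y)$. Since $(y-\hat y)/\eps$ is slow, \eqref{eik} follows.

On the end intervals $G_j=0$, while $H_j$ involves only $y_j$ and vanishes when $y_j=0$. Therefore
\begin{equation}\label{ends}
\tS_j=S_j\ \text{ on }I_0\text{ for }j\in J_-,\qquad\tS_j=S_j\ \text{ on }I_{\bar\beta+1}\text{ for }j\in J_+.
\end{equation}

\subsection{The correctors}
Profiles are evaluated at $\theta=q\Theta$. If $w$ is a profile and $\Sigma$ is an integer combination of the $\tS_j$, then \eqref{rel} gives
\begin{equation}\label{box}
\begin{split}
e^{-ik\Sigma}q^{-2}\Box_g(we^{ik\Sigma})={}&-\eps^{-2}\la d\Sigma,d\Sigma\ra w+2i\eps^{-1}\la d\Sigma,d\Theta\ra\pa_\theta w-(n\Theta)^2\pa_\theta^2w\\
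&-2i\alpha^2N^{-1}(n\Sigma)\pa_sw+O(\delta^{10}).
\end{split}
\end{equation}
Indeed $|\nabla\Theta|_h\ls\tau$, $|\Box_g\Theta|\ls\tau^{-1}$ and $|\Box_g\Sigma|\ls1$. The omitted terms are thus $O(\tau^2+(q\tau)^{-1}+kq^{-2})$. The only property of $\Theta$ used here is that $\Theta/\tau$ is slow.

Fix $1\le\beta\le\bar\beta$. On $I_\beta$ we take
\[
\phi=bU,\qquad U=u_0+\alpha u_1+\alpha^2u_2+\alpha^3u_3,\qquad u_0=A\,c(\theta+\psi),\qquad A=(n\Theta)^{2/(p-1)},
\]
where the real slow function $\psi$ is still free. Then
\begin{equation}\label{scale}
\Box_g\phi-\phi^p=\frac{\lambda}{\tau\alpha^3}\big(q^{-2}\Box_gU-U^p\big).
\end{equation}
An error $O(\delta^{10})$ in the bracket therefore costs $O(\delta\lambda)$ in $L^1L^2$. By \eqref{box}, $q^{-2}\Box_gu_0=u_0^p+O(\delta^{10})$. Let
\[
\cL=q^{-2}\Box_g-pu_0^{p-1},\qquad V=pu_0^{p-1}-\mu A^{p-1},\qquad\gamma_j=\la d\tS_j,d\Theta\ra.
\]
The profile $V$ has mean zero. The function $\gamma_j$ is slow and bounded away from zero.

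\begin{lemma}\label{solve}
Let $f$ be a profile. In each of the following cases there is a profile $w$, depending linearly on $f$ and pointwise in $(s,x)$, such that $\cL(we^{ik\Sigma})=fe^{ik\Sigma}+O(\eps)$.
\begin{enumerate}
\item $\la d\Sigma,d\Sigma\ra$ is bounded away from zero.
\item $\Sigma=l\tS_j$ for an integer $l\ne0$, and $f$ has mean zero.
\item $\Sigma=3\tS_j$.
\item $\Sigma=\tS_j\pm m\eps\Theta_{\beta'}$ with $\beta'\ne\beta$.
\end{enumerate}
In cases \textup{(1)} and \textup{(2)}, $w/\eps$ is a profile.
\end{lemma}

\begin{proof}
We use \eqref{box} and \eqref{eik}. In (1) take $w=-\eps^2f/\la d\Sigma,d\Sigma\ra$. In (2) take $w=\eps(2il\gamma_j)^{-1}\pa_\theta^{-1}f$.

In (3), a function $w_0$ independent of $\theta$ produces $(8\mu A^{p-1}-V)w_0+O(\eps)$. Choose $w_0$ to match the mean of $f$, and apply (2) to what remains.

In (4) the operator acting on $w$ is
\[
2i\eps^{-1}\gamma_j(\pa_\theta\pm i\varkappa)+O(1),\qquad\varkappa=\frac{m\la d\tS_j,d\Theta_{\beta'}\ra}{\gamma_j}=\frac{m\varrho_{\beta'}}{\varrho_\beta}+O(\delta).
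\]
The slow function $\varkappa$ stays away from $\mathbb Z$. So we may take $w=\eps(2i\gamma_j)^{-1}(\pa_\theta\pm i\varkappa)^{-1}f$.
\end{proof}

Let $z_j$ be complex slow functions, and put $v=2\re\sum z_je^{ik\tS_j}$. We treat conjugate terms together, so that every corrector is real.

\emph{First order.} Define profiles $w_j',w_j''$ by
\[
2i\gamma_j\pa_\theta w_j'=V,\qquad2i\gamma_j\pa_\theta w_j''=Vw_j'+A^{p-1}\pa_\theta^2w_j'.
\]
The second equation is solvable because $Vw_j'=i\gamma_j\pa_\theta(w_j')^2$. Put
\[
u_1=2\re\sum_jz_j(1+\eps w_j'+\eps^2w_j'')e^{ik\tS_j}.
\]
Then $u_1=v+O(\eps)$ and
\begin{equation}\label{u1}
\cL u_1=\alpha^2\,2\re\sum_j\big(-2iN^{-1}(n\tS_j)\pa_sz_j\big)e^{ik\tS_j}+O(\eps^2).
\end{equation}

\emph{Second order.} We solve
\begin{equation}\label{u2}
\cL u_2=\tbinom p2u_0^{p-2}v^2+O(\eps).
\end{equation}
The phases $\tS_j\pm\tS_l$ with $j\ne l$ fall under case (1) of Lemma \ref{solve}. The phases $2\tS_j$ fall under case (2), since $c^{p-2}$ has mean zero. The terms of phase zero are produced by
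\[
u_*=-p(p-1)A^{-1}c_*(\theta+\psi)\sum_j|z_j|^2.
\]
Thus $u_2=u_*+O(\eps)$.

\emph{Third order.} Since $\alpha^2\eps=\delta^{10}$, expanding $U^p$ and using \eqref{u2} gives
\begin{equation}\label{third}
q^{-2}\Box_gU-U^p=\alpha\cL u_1+\alpha^3(\cL u_3-\mathcal N)+O(\delta^{10}),
\end{equation}
where
\[
\mathcal N=\tbinom p3u_0^{p-3}v^3+p(p-1)u_0^{p-2}u_*v.
\]
By the definition of a network, every term of $\mathcal N$ is, up to conjugation, of one of the following kinds.
\begin{itemize}
\item Its phase falls under case (1), (3) or (4) of Lemma \ref{solve}. The terms that come from other quartets fall under (4). We remove all these terms with $u_3$.
\item It is $z_je^{ik\tS_j}$ times a linear combination of the $|z_l|^2$ whose coefficients are real profiles.
\item It comes from the quartet $\iota_\beta$. Label its indices so that $m\eps\Theta=\tS_1+\tS_2-\tS_3-\tS_4$. By \eqref{Theta} we have the \emph{exact} identity
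\[
e^{ik(\tS_1+\tS_2-\tS_3)}=e^{im\theta}e^{ik\tS_4},
\]
and similarly for the other three triples.
\end{itemize}
Each term of the last two kinds is thus a profile times some $e^{ik\tS_j}$. By case (2), $u_3$ removes everything except the mean of that profile. The mean of $c^{p-3}(\theta+\psi)e^{\pm im\theta}$ is $c_me^{\mp im\psi}$.

In the remaining terms we replace the coefficients by their limits as $\delta\to0$, with an error $O(\delta)$. In particular $n\tS_j$ becomes $e_j(x):=|dS_j(0,x)|$ at $\eps=0$, and $N$ becomes $N(0,x)$. By \eqref{u1}, the right side of \eqref{third} is $O(\delta^{10})$ provided that the $z_j$ do not vanish and
\begin{equation}\label{amp}
-2iN^{-1}e_j\,\bar z_j\pa_sz_j=\varpi_j|z_j|^2+\Gamma Z_j.
\end{equation}
Here $\varpi_j$ is a real linear combination of the $|z_l|^2$, with smooth coefficients independent of $\psi$. The coupling constant is
\[
\Gamma=6\tbinom p3c_m(\varrho_\beta/N)^{2(p-3)/(p-1)}\ne0.
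\]
Finally $Z_j=0$ outside the quartet, while
\[
Z_3=Z_4=Z:=e^{-im\psi}z_1z_2\bar z_3\bar z_4,\qquad Z_1=Z_2=\bar Z.
\]

\subsection{The amplitudes}
With $\nu_j=2e_j|z_j|^2$, the imaginary and real parts of \eqref{amp} are
\begin{equation}\label{polar}
\pa_s\nu_j=-2N\Gamma\im Z_j,\qquad N^{-1}\nu_j\,\pa_s\arg z_j=\varpi_j|z_j|^2+\Gamma\re Z_j.
\end{equation}
We regard $\psi$ as a control. Prescribe $\nu(s)$ on $I_\beta$ to be the affine path from $\nu^{\beta-1}$ to $\nu^\beta$. This fixes all the $|z_j|$, and hence $|Z|$, with positive lower bounds independent of $s_*$.

Since $\pa_s\nu$ is a multiple of $\iota_\beta$, the first set of equations in \eqref{polar} reduces to a single equation for $\sin\arg Z$. Its right side is $O(1/s_*)$. For large $s_*$ it therefore has a smooth solution $\arg Z$.

The second set of equations then gives each $\arg z_j$ by integration, continuously on $[1,s_*-1]$. We impose $\arg z_j=0$ at $s=s_*-1$ for $j\in J_+$, and at $s=1$ for all other $j$. Finally, define $\psi$ on $I_\beta$ by
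\[
m\psi=\arg z_1+\arg z_2-\arg z_3-\arg z_4-\arg Z.
\]
This solves \eqref{amp} on $\overline B$, with functions independent of $\delta$.

\subsection{Localisation and gluing}
\emph{Spatial cutoffs.} Take $\chi,\tilde\chi\in C_c^\infty(B)$ with values in $[0,1]$, such that $\tilde\chi=1$ near the support of $\chi$. Replace $z_j$ by $\chi z_j$ in $u_1,u_2,u_3$, and leave $\psi$ unchanged. This adds a term $\alpha^3(\chi-\chi^3)O(1)$ to \eqref{third}, with a constant independent of $\chi$. By \eqref{scale} its cost is an arbitrarily small multiple of $\lambda$, if $\chi=1$ on enough of $B$.

In $u_0$ replace $(A,\Theta)$ by $(\tilde\chi A,\tilde\chi^{(p-1)/2}\Theta)$. This preserves the relation $A^{p-1}=(n\Theta)^2$, and $\Theta/\tau$ stays slow. So the equation for $u_0$ still holds up to $O(\delta^{10})$.

The functions for different balls now have disjoint supports, and we add them. This defines $\phi$ for $1<s<s_*-1$.

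\emph{The end intervals.} On $I_0$ put
\[
\phi=\frac{2\lambda}k\re\Big((1-s)\sum_{j\in J_-}a_j(0,x)e^{ikS_j}+s\sum_B\chi_B\sum_jz^B_j(1,x)e^{ik\tS^B_j}\Big).
\]
By \eqref{ends}, the two terms with a given $j\in J_-$ have the same phase. Apply \eqref{box} and \eqref{eik} with $\Theta=0$, and recall that $(\lambda/k)^p\le\delta\lambda$. The cost of this interval is at most
\[
C\lambda\Big\|\sum_je_j\,\big|\chi z_j(1,\cdot)-a_j(0,\cdot)1_{j\in J_-}\big|\Big\|_{L^2}+O(\delta\lambda).
\]
For $j\in J_-$ both $z_j(1,\cdot)$ and $a_j$ are nonnegative. So where some $\chi_B=1$, the function inside the norm is bounded by the left side of \eqref{cost}. The rest of $\Omega$ contributes as little as we wish, if we choose first the balls and then the cutoffs. The cost is therefore at most
\[
C\lambda\big(\|(\cP_+-\cP_-)(0)\|_{L^1}^{1/2}+\eta\big).
\]
On the last interval we interpolate in the same way to the amplitudes $a_j(0,x)$, $j\in J_+$.

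\emph{The junctions.} Extend $\phi$ by $\phi_-$ for $s<0$ and by $\phi_+$ for $s>s_*$. The pair $(\phi,\pa_t\phi)$ jumps at finitely many times, and their number is independent of $\delta$. Say that a jump $(w_0,w_1)$ has size $(M,K)$ if
\[
|\nabla^lw_0|+K^{-1}|\nabla^lw_1|\ls MK^l,\qquad l\le2.
\]
The leading amplitudes and the phases $\tS_j$ are continuous, apart from a jump $O(\tau)$ in the amplitudes at $s=s_*$. The derivatives $\pa_t\tS_j$ jump by $O(\eps^2)$. Apart from $bu_0$, all other terms have amplitude $O(\alpha\lambda/k)$. Hence each jump is the sum of a jump of the carrier, of size $(b,q)$, and a jump of size $(\delta\lambda/k,k)$.

A jump of size $(M,K)$ at time $t_1$ is removed by subtracting
\[
1_{t>t_1}\,\chi_0(K(t-t_1))\,\big(w_0+(t-t_1)w_1\big),
\]
where $\chi_0\in C_c^\infty(\R)$ equals $1$ near $0$. Since $|\phi|^{p-1}\ls q^2\le K^2$, this changes $\Box_g\phi-\phi^p$ by $O(MK^2)$ for a time $O(1/K)$. In both cases the cost is $O(MK)=O(\delta\lambda)$, by \eqref{rel}.

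The corrected function is $C^1$ and piecewise smooth, so $\Box_g\phi$ has no singular part. The bounds $|\phi|\ls b$ and $|\pa\phi|\ls\lambda$ hold term by term. After renaming $\eta$, Proposition \ref{step} follows. \qed

\section{The iteration}\label{sec:iter}

\begin{proof}[Proof of Theorem \ref{thm:real}]
Let $\Omega$ be an open ball containing the spatial support of $\Pi$. Let $\kappa>0$ be a small time step with $T/\kappa\in\mathbb N$.

\emph{Free propagation.} For $t'\in[0,T]$ and $\zeta\in\R^3\setminus\{0\}$, let $S_{t',\zeta}$ solve $nS=|\nabla S|_h$ with $S=\zeta\cdot x$ at $t=t'$. If $\kappa$ is small, these functions are smooth near $\{|t-t'|\le\kappa\}\times\overline\Omega$. Also, for fixed $(t,x)$ the map $\zeta\mapsto\nabla S_{t',\zeta}(t,x)$ is a local diffeomorphism.

A change of variables on the sphere in \eqref{stress} shows that, at $t=t'$, the tensor $\Pi$ equals
\[
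\Pi_{t'}:=\int_{|\zeta|=1}\rho_{t',\zeta}\,dS_{t',\zeta}\otimes dS_{t',\zeta}\,d\zeta
\]
for smooth densities $\rho_{t',\zeta}\ge0$. Extend them to nearby times by $\dv(\rho\,dS)=0$. Then $\Pi_{t'}$ is divergence free and smooth in $(t',t,x)$.

For a divergence free symmetric tensor, the restriction to a slice determines the time derivative of the contraction with $n$. Therefore
\[
\Pi_{t'}(n,\cdot)-\Pi(n,\cdot)=(t-t')^2\,Y(t',t,x)
\]
with $Y$ smooth. On each interval $[l\kappa,(l+1)\kappa]$ we use $\Pi_{t'}$, with $t'$ the midpoint. It is within $O(\kappa)$ of $\Pi$. At a common endpoint $t$ of two intervals, the momentum densities differ by
\begin{equation}\label{jump}
\tfrac14\kappa^2\big(Y(t+\tfrac\kappa2,t,x)-Y(t-\tfrac\kappa2,t,x)\big)=O(\kappa^3).
\end{equation}

\emph{Finitely many beams.} On each interval, replace the integral in $\zeta$ by a Riemann sum with nodes $\zeta_j$. Approximate each weighted density at the midpoint uniformly by $2a_j^2$, with $0\le a_j\in C_c^\infty(\Omega)$ supported near the support of $\Pi$. This gives a finite family of beams whose stress is uniformly within $\kappa^3$ of $\Pi_{t'}$. The same remains true after a small perturbation of the $\zeta_j$ in $\R^3$.

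Almost every tuple of spatial covectors is pairwise linearly independent, and the corresponding positive null covectors form a network without quartets, by Lemma \ref{extend}(i). By the local diffeomorphism property and Fubini's theorem, we can choose the $\zeta_j$ so that both conditions hold almost everywhere on each slice $t=l\kappa$, for the adjacent families taken together. We can also make them hold almost everywhere in each slab.

\emph{Conclusion.} Take the wave of each family on its interval. Join consecutive waves by Proposition \ref{step}, with $\eta=\kappa^{3/2}$. By \eqref{free} and \eqref{jump}, the resulting function $\phi$ satisfies
\[
\limsup_{\delta\to0}\lambda^{-1}\|\Box_g\phi-\phi^p\|_{L^1L^2}\le C\kappa^{-1}\kappa^{3/2}=C\kappa^{1/2},
\]
where $C$ is independent of $\kappa$. Also $|\phi|\ls b=o(\lambda)$ and $\phi^{p+1}\ls b^2q^2=o(\lambda^2)$.

The joining intervals have length $O(\tau)$, and $|\pa\phi|\ls\lambda$ on them, so they do not affect weak limits. Elsewhere
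\[
\lambda^{-1}d\phi=-2\sum_ja_j\sin(kS_j)\,dS_j+O(k^{-1}).
\]
The spatial gradients of $2S_j$ and of $S_j\pm S_l$, $j\ne l$, are nonzero almost everywhere. So the oscillating terms in $\lambda^{-2}d\phi\otimes d\phi$ tend weakly to zero, both in spacetime and on the slices $t=0$ and $t=T$. The limit is $\sum2a_j^2\,dS_j\otimes dS_j=\Pi+O(\kappa)$.

For fixed $\delta$, mollification approximates $\phi$ in $H^2\cap C^1$ by smooth functions. Now let $\kappa\to0$, and for each $\kappa$ take $\delta$ sufficiently small. This gives the required sequence.
\end{proof}

\end{document}
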